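\documentclass[a4paper,11pt,fleqn]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Var}{\mathbb{V}ar}
\DeclareMathOperator{\re}{Re}

\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\es}{\mathsf E}
\newcommand{\ps}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vb}{\vspace{3mm}}
\newcommand{\toi}{\to\infty}
\newcommand{\de}{\stackrel{d}{=}}
\newcommand{\dto}{\stackrel{d}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Loss systems in critical, light and heavy traffic]{Loss systems\\ in critical, light and heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

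\begin{abstract}
We consider the $G/GI/N/m$ queue, and in particular the loss system $m=0$, with offered load $N-\beta\sqrt N$ and $m/\sqrt N\to\kappa<\infty$. The service times are positive and have an arbitrary law $F$ with mean one. We prove that the steady-state number of customers, centered at $N$ and divided by $\sqrt N$, converges to the unique solution of
\[
X(t)=\xi(t)-\beta+\int_0^\infty X^+(t-s)\dd F(s)-\int_{-\infty}^t(1-F(t-s))\dd U(s)\le\kappa,
\]
where $\xi$ is a stationary Gaussian process and $U$ increases only when $X=\kappa$. The blocking probability, multiplied by $\sqrt N$, converges to the growth rate of $U$. For the loss system we compare this limit with Hayward's formula. The formula is exact for deterministic and geometric service times, and it yields two-sided bounds for all $F$. In general it is not the limit, whose behavior we determine in heavy traffic ($\beta\to-\infty$) and in light traffic ($\beta\to\infty$).
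\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}
The {\it loss system}, in which a customer who finds all $N$ servers busy is turned away, is the basic model of teletraffic theory. For Poisson arrivals its blocking probability is given by Erlang's formula, whatever the law of the service times \cite{Sev57}. For other arrival processes this insensitivity disappears, and one relies on approximations. A standard one, due to Hayward \cite{Fre80}, corrects Erlang's formula by a single parameter called the {\it peakedness}.

We work with the $G/GI/N/m$ queue, which has a stationary arrival process of rate $\lambda_N$, independent service times with law $F$ and mean one, $N$ servers and $m$ waiting places. The loss system is the case $m=0$. Our aim is to describe the steady state under {\it critical} (or Halfin--Whitt) loading, $\lambda_N=N-\beta\sqrt N+o(\sqrt N)$. In this regime Hayward's approximation of the blocking probability $b_N$ of the loss system reads
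\begin{equation}
\label{eq:hayward}
\sqrt N\,b_N\approx h(\beta,z):=\sqrt z\,\frac{\phi(\beta/\sqrt z)}{\Phi(\beta/\sqrt z)},\qquad
z:=1+(c^2-1)\int_0^\infty\bar F(s)^2\dd s .
\end{equation}
Here $\phi$ and $\Phi$ are the standard normal density and distribution function, $\bar F=1-F$, and $c^2$ is the asymptotic index of dispersion of the arrivals.

Formula \eqref{eq:hayward} is known to give the true limit for Poisson arrivals \cite{Jag74} and, by a theorem of Borovkov \cite{Bor76}, for the $GI/M/N/0$ system. Whitt \cite{Whi84} developed it for general $F$ by a heuristic argument, and it has been used and tested since then, see \cite{LiW14,Sri96}. With a finite waiting room, a limit theorem is available when $F$ is a mixture of an exponential law and an atom at zero \cite{Whi05}; other laws are treated heuristically in \cite{Whi04}. For the loss system with general $F$ there is a fluid limit \cite{Cha21}. To our knowledge it has remained open whether $\sqrt N\,b_N$ converges for the $GI/GI/N/0$ system, and whether the limit is \eqref{eq:hayward}.

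More is known when the waiting room is infinite. Following Halfin and Whitt \cite{Hal81}, Reed \cite{Ree09} found the limit on finite time intervals for general $F$. Gamarnik and Goldberg \cite{Gam13} proved tightness of the stationary laws, and Aghajani and Ramanan \cite{Agh20} proved their convergence for smooth $F$ with more than three moments. These steady-state results rest on stochastic comparisons for the first-come first-served queue. In a system with blocking such monotonicity fails, because a longer service time may cause a loss and so lower the occupancy later on. The main contribution of this paper is a steady-state limit theorem for systems with blocking which requires nothing of $F$ beyond a finite mean.

\vb

The method is taken from D\k{e}bicki, Kosi\'nski and Mandjes \cite{DKM12}, who studied single-server queues with Gaussian input. They regard the stationary queue as a functional of the input on the whole real line. They prove that the rescaled input converges in a weighted norm, which controls the remote past, and then transfer this convergence to the queue.

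For a single server the functional is an explicit supremum. Here it is the solution map of a reflection problem with memory, since a lost customer lowers the occupancy for as long as his service would have lasted. The main step is to show that this problem is well posed on the whole line. Whenever the input stays low for a long time, all solutions are at rest together. We show that such stretches force a contraction in a norm with linear weight. This gives
\[
\sqrt N\,b_N\to b(\beta,\kappa)\in(0,\infty),\quad\text{as }N\toi,\ m/\sqrt N\to\kappa,
\]
together with convergence of the occupancy process.

For the loss system we then show that $b(\beta):=b(\beta,0)$ always lies between $h(\beta,1)$ and $h(\beta,c^2)$, and that \eqref{eq:hayward} is exact for deterministic and geometric service times. On the other hand, under mild conditions on $F$,
\[
\lim_{\beta\to-\infty}\frac{b(\beta)+\beta}{h(\beta,z)+\beta}
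=\lim_{\beta\toi}\frac{b(\beta)}{h(\beta,z)}=\frac{1+c^2}{2z}.
\]
Thus, if $c\ne1$, Hayward's formula is not the limit for any non-exponential gamma, Weibull or hyperexponential law. The first of the two limits is derived from the light-traffic theorem of \cite{DKM12}, with the idle servers playing the role of a Gaussian queue.

Section \ref{s.prel} describes the model and recalls the results that we need. Section \ref{sec:crit} contains the limit theorem and Section \ref{sec:hay} the comparison with Hayward's formula. Heavy and light traffic are the subject of Sections \ref{sec:HT} and \ref{sec:LT}. The proofs are collected in Section \ref{sec:proof}.

\section{Preliminaries}
\label{s.prel}
Throughout, $F$ is a probability law on $(0,\infty)$ with mean one and characteristic function $\hat F$. The variables $S,S'$ are independent with law $F$. The symbols $\es$ and $\ps$ refer to these variables only, all other randomness being frozen. We put
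\[
Pf(t):=\es f(t-S),\qquad p:=\ps(S\ge1)>0 .
\]
We write $B$ for a two-sided standard Brownian motion, $\osc_If$ for $\sup_If-\inf_If$, and $C$ for finite constants which may change from line to line.

\subsection{Spaces of functions}
Let $D(\rr)$ be the space of c\`adl\`ag functions on $\rr$ with the Skorokhod topology. Convergence to a continuous limit in this space is locally uniform convergence. For $k\in\zz$ and $r\ge0$ let
\[
\|f\|_k:=\sup_{t\in[k,k+1]}|f(t)|,\qquad \Gamma_f(r):=\sum_{|k|\le r+1}\|f\|_k .
\]
The remote past will be controlled by the weighted norm
\[
\|f\|_F:=\sum_{k\in\zz}\pi_k\|f\|_k,\qquad \pi_k:=\es\min\{1,e^{S-|k|}\}.
\]
The weights are positive and nonincreasing in $|k|$. They are summable because $\es S<\infty$. Summation by parts shows that $\|f\|_F<\infty$ if $\Gamma_f(r)=O(r)$. Also, $\ps(S\ge|k|-r)\le e^r\pi_k$, whence
\begin{equation}
\label{eq:weight}
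\es\,\Gamma_f(r+S)\le e^{r+1}\|f\|_F,\qquad \int_r^\infty\bar F(s)\dd s\le e\sum_{k\ge r}\pi_k .
\end{equation}

\subsection{Loss systems}
Let $A_N$ be the counting function of a stationary point process on $\rr$ with intensity $\lambda_N$, normalized by $A_N(0)=0$, and let
\[
Y_N(t):=\frac{A_N(t)-\lambda_Nt}{\sqrt N}.
\]
The $N$th system has $N$ servers and $m_N\ge0$ waiting places, and serves customers in order of arrival. The service times are i.i.d.\ with law $F$ and independent of $A_N$. A customer who finds $N+m_N$ others present is lost; departures are handled before simultaneous arrivals.

To avoid any assumption on the existence or uniqueness of a steady state for fixed $N$, we let the system be empty up to a time $-t_N$ and feed it with the arrivals after that time. Let $L_N(t)$ be the number of customers present at time $t$, and $J_N(t)$ the number lost by time $t$. Define
\[
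X_N(t):=\frac{L_N(t)-N}{\sqrt N},\qquad U_N(t):=\frac{J_N(t)-J_N(0)}{\sqrt N},\qquad
b_N:=\frac{\ee(J_N(1)-J_N(0))}{\lambda_N}.
\]
Thus $b_N$ is the blocking probability after a warm-up period of length $t_N$. We refer to the following conditions.
\begin{itemize}
\item[{\bf A:}] $Y_N\dto cB$ in $D(\rr)$ for some $c\ge0$, $\sup_N\ee\|Y_N\|_0^2<\infty$, and the number $z$ in \eqref{eq:hayward} is positive;
\item[{\bf HW:}] $\beta_N:=(N-\lambda_N)/\sqrt N\to\beta\in\rr$ and $\kappa_N:=m_N/\sqrt N\to\kappa\in[0,\infty)$;
\item[{\bf W:}] $\sqrt N\sum_{k\ge t_N/2}\pi_k\to0$;
\item[{\bf D:}] $\es S^2<\infty$, and $F$ has a density $f$ with $\sum_k\|f\|_{L^q[k,k+1]}<\infty$ for some $q\in(1,\infty)$.
\end{itemize}

\begin{rem}
Condition {\bf W} only asks that $t_N$ grow fast enough, and {\bf D} is used in Theorem \ref{thm:HT} alone. The requirement $z>0$ excludes just the case in which $c=0$ and $S=1$ a.s.

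The rest of {\bf A} holds if $A_N(t)=A(\lambda_Nt)$, where $A$ is a stationary renewal process whose intervals $T_1,T_2,\ldots$ have mean one and variance $c^2<\infty$. The convergence is classical. If $T_0$ is the delay, then for $0\le t\le\lambda$,
\[
|A(t)-t|\le\max_{n\le A(\lambda)}\Big|\sum_{i=1}^n(T_i-1)\Big|+\min\{T_0,\lambda\}+\max_{1\le i\le A(\lambda)}T_i .
\]
By Doob's inequality, Wald's identities and $\ee T_0<\infty$, each term has second moment $O(\lambda)$.
\end{rem}

For Poisson arrivals and $m_N=0$, the law of $L_N(0)$ converges as $t_N\toi$ to the Poisson law with mean $\lambda_N$ conditioned on $\{0,\ldots,N\}$, and $b_N$ converges to the mass of this law at $N$ \cite{Sev57}. Under {\bf HW} that mass is asymptotic to $h(\beta,1)/\sqrt N$ \cite{Jag74}.

\subsection{Reflection with memory}
Let $\eta\in D(\rr)$ and $\kappa\ge0$. A pair $(x,u)$ of c\`adl\`ag functions on $\rr$ is a {\it solution for $(\eta,\kappa)$} if $u$ is nondecreasing, $u(0)=0$, $Pu$ is finite, and
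\begin{equation}
\label{eq:refl}
x=\eta+Px^+-(u-Pu)\le\kappa,\qquad \int_\rr(\kappa-x)\dd u=0 .
\end{equation}
Note that $(u-Pu)(t)=\int_{(-\infty,t]}\bar F(t-s)\dd u(s)$. There is no initial condition in \eqref{eq:refl}. Without $u$ and the barrier, it is a two-sided version of Reed's equation \cite{Ree09}.

We call $\eta$ {\it $\kappa$-regular} if it is continuous, $\Gamma_\eta(r)=O(r)$ as $r\toi$, and the following holds: for every $T>0$ and all sufficiently large $r$ there is an integer $a\in[-2r,-r]$ such that
\begin{equation}
\label{eq:gap}
\eta<-\kappa\quad\text{on }[a-T,a].
\end{equation}

\subsection{Gaussian processes}
Let $\xi$ be the centered stationary Gaussian process with covariance
\begin{equation}
\label{eq:cov}
R(t)=\int_{|t|}^\infty\bar F(s)\dd s+(c^2-1)\int_0^\infty\bar F(s)\bar F(s+|t|)\dd s .
\end{equation}
Its variance is $z$. It has continuous paths, because $R$ is Lipschitz. The first term in \eqref{eq:cov} equals $\es(S-|t|)^+$ and the second is a convolution, so $\xi$ has the spectral density
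\begin{equation}
\label{eq:spec}
\frac{1-|\hat F(\theta)|^2+c^2|1-\hat F(\theta)|^2}{2\pi\theta^2}
=\zeta(\theta)\,\frac{1-\re\hat F(\theta)}{\pi\theta^2},
\end{equation}
where, for almost every $\theta$,
\[
\zeta(\theta):=1+(c^2-1)\frac{|1-\hat F(\theta)|^2}{2(1-\re\hat F(\theta))}.
\]
The function $\zeta$ takes values between $1$ and $c^2$, and $z$ is a weighted average of it.

For a process $Z$ and $\gamma>0$ let $Q_Z^{(\gamma)}(t):=\sup_{s\le t}(Z(t)-Z(s)-\gamma(t-s))$. Recall that $Q_B^{(1)}$ is stationary and ergodic, and that its marginal law is exponential with mean $1/2$. The next two results are \cite[Thm.\ 2]{DKM12} and a case of Pickands' theorem \cite[Thm.\ D.2]{Pit96}.

\begin{prop}
\label{prop:DKM}
Let $Z$ be a centered continuous Gaussian process with stationary increments and $Z(0)=0$. Suppose that its standard deviation $\sigma$ varies regularly at zero with index $H\in(0,1)$, and at infinity with an index in $(0,1)$. Let $\delta=\delta(\gamma)$ be the smallest positive root of $\gamma\delta=\sigma(\delta)$. Then
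\[
Q_Z^{(\gamma)}(\delta\,\cdot)/\sigma(\delta)\dto Q_{B_H}^{(1)}(\cdot),\quad\text{as }\gamma\toi,
\]
in $C[0,\infty)$, where $B_H$ is fractional Brownian motion with Hurst index $H$.
\end{prop}

\begin{prop}
\label{prop:Pick}
Let $\chi$ be a centered continuous stationary Gaussian process whose covariance is less than $1$ for $t\ne0$ and equals $1-a|t|+o(|t|)$ as $t\to0$, with $a>0$. Then, for every $T>0$,
\[
\pp\Big(\sup_{t\in[0,T]}\chi(t)>y\Big)\sim Ta\,y\,\phi(y),\quad\text{as }y\toi.
\]
\end{prop}

\section{Main Results}
We first treat the limit $N\toi$ for a fixed $\beta$. The remaining subsections concern the limiting blocking rate of the loss system.

\subsection{Critical Regime}
\label{sec:crit}
The first statement is deterministic. It provides the functional which maps the input to the steady state.

\begin{prop}
\label{prop:map}
If $\eta$ is $\kappa$-regular, then there is exactly one solution $(x,u)$ for $(\eta,\kappa)$, and it is continuous. If, moreover, $(x_n,u_n)$ are solutions for $(\eta_n,\kappa_n)$, where $\|\eta_n-\eta\|_F\to0$ and $\kappa_n\to\kappa$, then $(x_n,u_n)\to(x,u)$ locally uniformly.
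\end{prop}

The second identifies the input of the $N$th system and its limit.

\begin{prop}
\label{prop:input}
Under {\bf A}, {\bf HW} and {\bf W}, the pair $(X_N,U_N)$ is a solution for $(\eta_N,\kappa_N)$, where the processes $\eta_N$ satisfy $\sup_{N,k}\ee\|\eta_N^+\|_k^2<\infty$. The triples $(\eta_N,X_N,U_N)$ and the process $\xi$ can be realized on one probability space so that
\[
\ee\|\eta_N-(\xi-\beta)\|_F\to0,\quad\text{as }N\toi .
\]
\end{prop}

Together they lead to the central result of the paper.

\begin{theorem}
\label{thm:main}
Assume {\bf A}, {\bf HW} and {\bf W}. Almost surely there is exactly one solution $(X,U)$ for $(\xi-\beta,\kappa)$. It is continuous, $X$ is stationary and $U$ has stationary increments. As $N\toi$,
\[
(X_N,U_N)\dto(X,U)\quad\text{in }D(\rr)\times D(\rr),
\]
and
\[
\sqrt N\,b_N\to b(\beta,\kappa):=\ee U(1)\in(0,\infty).
\]
\end{theorem}

Propositions \ref{prop:map} and \ref{prop:input} and Theorem \ref{thm:main} are proved in Section \ref{sec:proof}. Since the $t_N$ may be taken as large as we please, the limit in time can be taken first.

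\begin{cor}
\label{cor:steady}
Assume {\bf A} and {\bf HW}, and write $X_N^{t}$ and $b_N^{t}$ for $X_N(0)$ and $b_N$ when $t_N=t$. Then, for every bounded continuous $g$,
\[
\lim_{N\toi}\limsup_{t\toi}\Big(\big|\ee g(X_N^{t})-\ee g(X(0))\big|+\big|\sqrt N\,b_N^{t}-b(\beta,\kappa)\big|\Big)=0 .
\]
\end{cor}

\begin{rem}
In particular, the steady-state occupancy laws and blocking probabilities converge whenever they exist as limits, or Ces\`aro limits, for the initially empty system. Lattice laws, singular laws and laws with infinite variance are all allowed for $F$.
\end{rem}

\subsection{Hayward's Formula}
\label{sec:hay}
For the rest of this section $\kappa=0$, $z>0$ and $b(\beta)=b(\beta,0)$. Taking means in \eqref{eq:refl} gives $b(\beta)+\beta=-\ee X(0)$, the mean scaled number of idle servers. We put $h(\beta,0):=\max\{-\beta,0\}$.

\begin{theorem}
\label{thm:bounds}
If $0\le z_1\le\zeta\le z_2$ almost everywhere, then
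\[
h(\beta,z_1)\le b(\beta)\le h(\beta,z_2),\quad\text{for all }\beta\in\rr .
\]
If $\zeta$ is constant, then $b(\beta)=h(\beta,z)$, and $X(0)$ has the normal law with mean $-\beta$ and variance $z$ conditioned on $(-\infty,0]$.
\end{theorem}

The fraction in the definition of $\zeta$ is the reciprocal of $2\re(1/(1-\hat F))$. The latter equals $2$ for the exponential law. It equals $1+\varrho$ for the geometric law $\ps(S>k(1-\varrho))=\varrho^k$ on the positive multiples of $1-\varrho$, where $\varrho\in[0,1)$. This gives two new cases in which \eqref{eq:hayward} is exact.

\begin{cor}
\label{cor:exact}
If $F$ is deterministic, geometric or exponential, or if $c=1$, then $b(\beta)=h(\beta,z)$ for all $\beta$. For every $F$, the limit $b(\beta)$ lies between $h(\beta,1)$ and $h(\beta,c^2)$. Consequently, deterministic service maximizes $b(\beta)$ if $c>1$ and minimizes it if $0<c<1$.
\end{cor}

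\subsection{Heavy-traffic Regime}
\label{sec:HT}
As $\beta\to-\infty$, a server which becomes idle is claimed almost at once. The idle servers then resemble a Gaussian queue that is drained at the large rate $|\beta|$.

\begin{theorem}
\label{thm:HT}
If $F$ satisfies {\bf D}, then
\[
b(\beta)+\beta\sim\frac{1+c^2}{2|\beta|},\quad\text{as }\beta\to-\infty .
\]
\end{theorem}

For comparison, Hayward's formula gives $h(\beta,z)+\beta\sim z/|\beta|$.

\subsection{Light-traffic Regime}
\label{sec:LT}
As $\beta\toi$, losses are caused by isolated high peaks of $\xi$. No condition on $F$ is needed here.

\begin{theorem}
\label{thm:LT}
Let $z_0:=1+(c^2-1)\ps(S\le S')$. Then
\[
b(\beta)\sim\frac{z_0}{z}\,h(\beta,z),\quad\text{as }\beta\toi .
\]
\end{theorem}

If $F$ has no atoms, then $z_0=(1+c^2)/2$ and $z-z_0=(c^2-1)(\int_0^\infty\bar F^2-1/2)$. Integration by parts gives
\[
\int_0^\infty\bar F(s)^2\dd s-\frac12=\int_0^\infty\Big(\int_0^t(\bar F(s)-e^{-s})\dd s\Big)\big(F({\rm d}t)+e^{-t}\dd t\big).
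\]
The inner integral has constant sign when $F$ and the exponential law are comparable in the convex order. Hence we obtain a converse to Corollary \ref{cor:exact}.

\begin{cor}
\label{cor:fail}
Let $F$ be atomless and comparable with the exponential law in the convex order. Then $b(\beta)=h(\beta,z)$ for all $\beta$ if and only if $c=1$ or $F$ is exponential.
\end{cor}

\begin{rem}
Corollary \ref{cor:fail} covers the gamma, Weibull and hyperexponential laws. For the $D/E_2/N/0$ system we have $z=3/8$ and $1/3\le\zeta\le1/2$, and the ratio in Theorem \ref{thm:LT} is $4/3$. The ratio becomes arbitrarily large if $c=0$ and $F$ is atomless and concentrated near $1$. We have no closed form for $b$ in general, and we do not classify all laws for which \eqref{eq:hayward} is exact.
\end{rem}

\section{Proofs}
\label{sec:proof}
Two elementary lemmas are used repeatedly. With a solution $(x,u)$ for $(\eta,\kappa)$ we associate the functions
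\[
w:=u+x^+,\qquad v:=\eta+Pw,
\]
so that $x=v-u$ and $w=\max\{u,v\}$.

\begin{lem}
\label{lem:basic}
For all $a<t$,
\begin{gather}
\label{eq:sup}
u(t)=\max\Big\{u(a),\ \sup_{a<s\le t}v(s)-\kappa\Big\},\\
\label{eq:apriori}
\ps(S\ge t-a)\,(u(t)-u(a))\le\sup_{a<s\le t}\eta^+(s).
\end{gather}
If \eqref{eq:gap} holds, then $w=u=u(a)$ on $[a-T,a]$.
\end{lem}

\begin{proof}
The inequality $\ge$ in \eqref{eq:sup} follows from $x\le\kappa$ and the monotonicity of $u$. For the rest of \eqref{eq:sup} and for \eqref{eq:apriori} we may assume that $u(t)>u(a)$. For each $\epsilon>0$, the set $\{s\in(a,t]:u(s)>u(t)-\epsilon\}$ has positive ${\rm d}u$-measure. It therefore contains a point $s$ with $x(s)=\kappa$. At this point $u(s)=v(s)-\kappa$ and, because $Px^+\le\kappa$,
\[
\eta(s)\ge u(s)-Pu(s)\ge\ps(S\ge t-a)\,(u(s)-u(a)).
\]
Now let $\epsilon\to0$. Finally, \eqref{eq:gap} gives $x\le\eta+\kappa<0$ on $[a-T,a]$, so that $x^+=0$ and $u$ is constant there.
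\end{proof}

\begin{lem}
\label{lem:gron}
Let $a<n$ be integers. Let $y$ and $g$ be nonnegative, measurable and bounded on $(a,n]$, and put $y=0$ on $(-\infty,a]$. If $y(t)\le\sup_{a<s\le t}(g+Py)(s)$ for all $t\in(a,n]$, then
\[
\sup_{(a,n]}y\le\frac1p\sum_{k=a}^{n-1}\ \sup_{(k,k+1]}g .
\]
\end{lem}

\begin{proof}
Put $\mu_a:=0$, $\mu_k:=\sup_{(a,k]}(g+Py)$ and $g_k:=\sup_{(k,k+1]}g$. Then $y\le\mu_k$ on $(-\infty,k]$, and so $Py\le p\mu_k+(1-p)\mu_{k+1}$ on $(k,k+1]$. It follows that
\[
\mu_{k+1}\le\max\{\mu_k,\ g_k+p\mu_k+(1-p)\mu_{k+1}\},
\]
which implies $\mu_{k+1}\le\mu_k+g_k/p$.
\end{proof}

\vb

\begin{proof}[{\bf Proof of Proposition \ref{prop:map}}]
We first show that every sequence $(x_n,u_n)$ as in the statement converges to a solution, and then deduce the other claims. The intervals \eqref{eq:gap} play a role similar to Borovkov's renovating events \cite{Bor84}, although for unbounded $S$ they erase the past only in part.

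\vb

{\it Step 1: Contraction.}
By \eqref{eq:apriori} and the regularity of $\eta$,
\[
\osc_{[-r,r]}w_n\le\kappa_n+p^{-1}\Gamma_{\eta_n}(r)\le C(1+r)+p^{-1}\Gamma_{\eta_n-\eta}(r).
\]
We may assume that $\|\eta_n-\eta\|_F<\infty$ for all $n$. Then \eqref{eq:weight} shows that, for every $r$,
\begin{equation}
\label{eq:UI}
\text{the variables }\osc_{[-r-S,\,r+S]}w_n\text{ are uniformly integrable under }\ps .
\end{equation}
Define
\[
\Delta_{n,l}(r):=\osc_{[-r,r]}(w_n-w_l),\qquad \Delta(r):=\limsup_{n,l\toi}\Delta_{n,l}(r)\le2C(1+r).
\]
Choose $T\ge1$ with $\es[S;S>T]\le p/24$. Then choose $r_0\ge1$ such that for each $r\ge r_0$ some integer $a\in[-2r,-r]$ satisfies \eqref{eq:gap}. The number
\[
\Theta:=\sup_{r\ge r_0}\Delta(r)/r
\]
is finite, and we claim that it is zero.

Fix $r\ge r_0$ and a corresponding $a$. For large $n$, condition \eqref{eq:gap} also holds for $(\eta_n,\kappa_n)$. By Lemma \ref{lem:basic}, $w_n=u_n(a)$ on $[a-T,a]$, and for $t>a$,
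\begin{equation}
\label{eq:wn}
w_n(t)-w_n(a)=\max\Big\{0,\ \tilde v_n(t),\ \sup_{a<s\le t}\tilde v_n(s)-\kappa_n\Big\},
\end{equation}
where $\tilde v_n:=\eta_n+P(w_n-w_n(a))$. For large $n$ and $l$, the function
\[
d:=(w_n-w_n(a))-(w_l-w_l(a))
\]
thus vanishes on $[a-T,a]$. By \eqref{eq:wn}, Lemma \ref{lem:gron} applies to $y=|d|\one_{(a,\infty)}$ and
\[
g(s)=|\eta_n(s)-\eta_l(s)|+|\kappa_n-\kappa_l|+\es\big[|d(s-S)|;\ s-S<a-T\big].
\]
For $s\in(a+j,a+j+1]$ with $j\ge0$, the last term is at most $\es[\Delta_{n,l}(2r+S);S>T+j]$. The interval $(a,r]$ is covered by $\lceil r\rceil-a\le4r$ such unit intervals. Let $n,l\toi$ and use the reverse Fatou lemma, which is justified by \eqref{eq:UI}. We get
\[
\Delta(r)\le\frac2p\sum_{j=0}^{\lceil r\rceil-a-1}\es\big[\Delta(2r+S);S>T+j\big]
\le\frac{2\Theta}p\Big(2r\sum_{j\ge0}\ps(S>T+j)+4r\,\es[S;S>T]\Big).
\]
As $T\ge1$, the last sum is at most $\es[S;S>T]$. Hence $\Delta(r)\le\Theta r/2$ for all $r\ge r_0$, and so $\Theta=0$.

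\vb

{\it Step 2: Passage to the limit.}
Let $a$ be as above. By Step 1, $w_n-w_n(a)$ converges locally uniformly on $\rr$. By \eqref{eq:UI}, so does $\tilde v_n$. By \eqref{eq:sup}, the functions $u_n-u_n(a)$ and $x_n=\tilde v_n-(u_n-u_n(a))$ then converge locally uniformly on $[a,\infty)$. Since $a$ can be taken arbitrarily negative and $u_n(0)=0$, the sequence $(x_n,u_n)$ has a locally uniform limit $(x,u)$.

By \eqref{eq:UI}, $Pu$ is finite, and the identities $x=v-u$ and \eqref{eq:sup} pass to the limit. They express $x$ as the Skorokhod reflection of $v$ at $\kappa$. Hence $x\le\kappa$ and $\int(\kappa-x)\dd u=0$, so $(x,u)$ is a solution.

\vb

{\it Step 3: Existence, uniqueness and continuity.}
Take $\eta_n=\eta\one_{[-n,\infty)}$, so that $\|\eta_n-\eta\|_F\to0$. Consider the Banach space of c\`adl\`ag functions $w$ which vanish on $(-\infty,-n)$ and have finite norm $\sup_te^{-t}|w(t)|$. Given $w$, put
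\[
v:=\eta_n+Pw,\qquad u(t):=\sup_{s\le t}(v(s)-\kappa)^+ .
\]
The map $w\mapsto\max\{u,v\}$ is a contraction with constant $\es e^{-S}<1$. At its fixed point, $(v-u,u-u(0))$ is a solution for $(\eta_n,\kappa)$. Steps 1 and 2 now produce a solution for $(\eta,\kappa)$, which depends measurably on $\eta$.

Two solutions for $(\eta,\kappa)$ must coincide, because the sequence which alternates between them converges. Lastly, $\|\eta(\cdot+\epsilon)-\eta\|_F\to0$ as $\epsilon\to0$, by dominated convergence. The shifted solutions $(x(\cdot+\epsilon),u(\cdot+\epsilon)-u(\epsilon))$ therefore converge locally uniformly to $(x,u)$, which shows that $(x,u)$ is continuous.
\end{proof}

\vb

\begin{proof}[{\bf Proof of Proposition \ref{prop:input}}]
We derive the equation, prove tightness and moment bounds for its input, identify the limit, and finally pass to the weighted norm.

\vb

{\it Step 1: The equation.}
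Number the admitted customers $1,2,\ldots$ in order of arrival. We may draw their service times $S_1,S_2,\ldots$ from an i.i.d.\ sequence which is independent of $A_N$. The time $e_i$ at which customer $i$ enters service is nondecreasing in $i$. It is measurable with respect to $\mathscr F_{i-1}:=\sigma(A_N,S_1,\ldots,S_{i-1})$. Let
\[
K(t):=\#\{i:e_i\le t\},\qquad D(t):=\#\{i:e_i+S_i\le t\},
\]
and
\[
M_N(t):=\frac{PK(t)-D(t)}{\sqrt N}=\frac1{\sqrt N}\sum_i\big(F(t-e_i)-\one\{S_i\le t-e_i\}\big).
\]
With $A^\circ(t):=(A_N(t)-A_N(-t_N))^+$ we have
\begin{equation}
\label{eq:flow}
K=A^\circ-J_N-(L_N-N)^+,\qquad L_N=(L_N-N)^++K-D .
\end{equation}
Write $K-D=K-PK+\sqrt NM_N$ in the second identity, and substitute the first. The result is the equation in \eqref{eq:refl} for $(X_N,U_N)$, with
\[
\eta_N:=\xi_N-\beta_N-\rho_N,\qquad \xi_N:=M_N+Y_N-PY_N,
\]
\[
\rho_N(t):=\frac1{\sqrt N}\int_{(-\infty,\min\{t,-t_N\}]}\bar F(t-s)\dd A_N(s)\ge0 .
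\]
Moreover, $X_N\le\kappa_N$, with equality at the times of losses. So $(X_N,U_N)$ is a solution for $(\eta_N,\kappa_N)$. We also note from \eqref{eq:flow} that, for $s<t$,
\begin{equation}
\label{eq:K}
K(t)-K(s)\le A_N(t)-A_N(s)+m_N,\qquad \ee(K(t+1)-K(t))\le CN .
\end{equation}

\vb

{\it Step 2: Moments and tightness.}
We show that $\{M_N\}$ is tight and that
\begin{equation}
\label{eq:mom}
\sup_{N,k}\ee\|\xi_N\|_k^2<\infty .
\end{equation}
By {\bf A} and stationarity, the $L^2$ norm of $\|Y_N-Y_N(\cdot-s)\|_k$ is at most $C(1+s)$. Minkowski's inequality gives the required bound for $Y_N-PY_N$. The terms of $M_N(k)$ are martingale differences in $i$, so by \eqref{eq:K},
\[
\ee M_N(k)^2\le N^{-1}\ee(K-PK)(k)\le(\lambda_N+m_N)/N\le C .
\]

For the increments of $M_N$ we use the decomposition of Krichagina and Puhalskii \cite{Kri97}, see also \cite{Ree09}. Let $G(r):=\ps(S\ge r)$ and $\Lambda({\rm d}r):=F({\rm d}r)/G(r)$, and define
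\[
\tilde D(t):=\sum_i\int_{(0,t-e_i]}\one\{S_i\ge r\}\Lambda({\rm d}r),\qquad
H_r(t):=\sum_{i\le K(t-r)}\big(\one\{S_i\ge r\}-G(r)\big).
\]
Then
\begin{equation}
\label{eq:KP}
\tilde D-PK=\int H_r\,\Lambda({\rm d}r),\qquad
\sqrt NM_N=(\tilde D-D)-\int H_r\,\Lambda({\rm d}r).
\end{equation}

Fix $r$ and $k$. Each $K(t)$ is an $(\mathscr F_i)$-stopping time. Hence, for $t\ge k$, the difference $H_r(t)-H_r(k)$ is a centered random walk observed after $K(t-r)-K(k-r)$ steps. Doob's inequality, Wald's identity and \eqref{eq:K} give
\[
\ee\|H_r-H_r(k)\|_k^2\le CNG(r).
\]
Let $\omega_\epsilon$ denote the modulus of continuity on $[k,k+1]$. Donsker's theorem and \eqref{eq:K}, combined with the last bound, yield
\[
\lim_{\epsilon\to0}\limsup_{N\toi}N^{-1/2}\,\ee\,\omega_\epsilon(H_r)=0 .
\]
The variable $G(S)$ is stochastically larger than a uniform one, so $\int\sqrt G\dd\Lambda=\es\,G(S)^{-1/2}\le2$. By Minkowski's inequality and dominated convergence, the processes $N^{-1/2}\int(H_r-H_r(k))\Lambda({\rm d}r)$ are $C$-tight on $[k,k+1]$, and their suprema are bounded in $L^2$, uniformly in $N$ and $k$.

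Next, let $\mathscr G_t$ be generated by $A_N$ and the history of the system up to time $t$. This history does not change if we alter the service times of the customers who have not yet left, as long as each exceeds the service already received. Given $\mathscr G_t$, these service times are therefore independent, each with the law $F$ conditioned accordingly. The $i$th term of $D-\tilde D$ is the compensated one-jump process of $S_i$, started at $e_i$. Both $e_i$ and the preceding terms are $\mathscr F_{i-1}$-measurable. It follows that the terms are orthogonal $(\mathscr G_t)$-martingales, and that $\tilde D-\langle D-\tilde D\rangle$ is nondecreasing.

By \eqref{eq:K}, the first identity in \eqref{eq:KP} and the bounds on $H_r$, we have $\ee(\tilde D(k+1)-\tilde D(k))\le CN$, and $(\tilde D-\tilde D(k))/N$ is $C$-tight on $[k,\infty)$. Doob's inequality now completes the proof of \eqref{eq:mom}. Square integrable martingales which start at zero and have $C$-tight predictable variations are tight \cite[Thm.\ VI.4.13]{Jac03}. Hence $\{M_N\}$ is tight in $D[k,\infty)$ for every $k$.

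\vb

{\it Step 3: Finite-dimensional distributions.}
Since $\rho_N\ge0$, the bound \eqref{eq:mom} gives $\sup_{N,k}\ee\|\eta_N^+\|_k^2<\infty$. By \eqref{eq:apriori}, $U_N(t)$ is bounded in $L^2$ for each $t$. Condition {\bf W} forces $t_N\toi$. Hence \eqref{eq:flow} implies
\begin{equation}
\label{eq:fluid}
(K(t)-K(s))/N\to t-s\quad\text{in probability, for all }s<t .
\end{equation}
A linear combination $\sum_j\alpha_jM_N(s_j)$ equals $N^{-1/2}\sum_i\psi(e_i,S_i)$, where
\[
\psi(y,s):=\sum_j\alpha_j\big(F(s_j-y)-\one\{s\le s_j-y\}\big).
\]
This is a sum of martingale differences which are bounded by $CN^{-1/2}$. Their total conditional variance is $N^{-1}\int g\dd K$, where $g(y):=\es\,\psi(y,S)^2$. The function $g$ has at most countably many discontinuities, vanishes for $y>\max s_j$, and is at most $C\bar F(\min s_j-y)$. So \eqref{eq:fluid} and \eqref{eq:K} give
\[
\frac1N\int g\dd K\to\int g(y)\dd y=\sum_{j,l}\alpha_j\alpha_l\int_0^\infty F(y)\bar F(y+|s_j-s_l|)\dd y
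\]
in probability. By the martingale central limit theorem \cite[Cor.\ 3.1]{Hal80}, the finite-dimensional distributions of $M_N$ converge to those of a centered stationary Gaussian process $M$ with covariance $\int_0^\infty F(y)\bar F(y+|t|)\dd y$. This covariance is Lipschitz, so $M$ is continuous.

The argument is unchanged if $\pp$ is reweighted by a bounded, positive, continuous function of finitely many values of $Y_N$, because such a weight is $\mathscr F_0$-measurable. Together with Step 2, this shows that $(M_N,Y_N)\dto(M,cB)$, with $M$ independent of $B$. The values $S>n$ contribute at most $C\es[1+S;S>n]$ to $\ee\|Y_N-PY_N\|_k$. Truncating $S$ at $n$, we conclude that $\xi_N\dto M+c(B-PB)$ in $D(\rr)$. The limit has covariance \eqref{eq:cov}.

\vb

{\it Step 4: Convergence in the weighted norm.}
By Skorokhod's representation theorem we may assume that $\xi_N\to\xi$ locally uniformly a.s. The other processes are attached by means of their conditional laws given $\xi_N$. By \eqref{eq:mom}, $\ee\|\xi_N-\xi\|_k$ is bounded uniformly in $N$ and $k$, and tends to zero for each $k$. As $\sum_k\pi_k<\infty$, we get $\ee\|\xi_N-\xi\|_F\to0$. Furthermore,
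\[
\ee\|\rho_N\|_k\le\frac{\lambda_N}{\sqrt N}\times
\begin{cases}
2,&k<-t_N/2,\\
\int_{t_N/2}^\infty\bar F(s)\dd s,&k\ge-t_N/2 .
\end{cases}
\]
Thus $\ee\|\rho_N\|_F\to0$ by \eqref{eq:weight} and {\bf W}.
\end{proof}

\vb

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
We check that $\xi-\beta$ is a.s.\ $\kappa$-regular. The process $\xi$ is mixing, since $R(t)\to0$. The ergodic theorem therefore gives $\Gamma_{\xi-\beta}(r)=O(r)$.

As $z>0$, the density \eqref{eq:spec} is positive on some interval. Suppose that $\nu$ is a signed measure on $[-T,0]$ with $\int\xi\dd\nu=0$ a.s. Then the entire function $\hat\nu$ vanishes on that interval, and so $\nu=0$. The support of a centered Gaussian measure is a closed subspace. By the Hahn--Banach theorem, the law of $\xi$ thus has full support in $C[-T,0]$. In particular, $\xi-\beta<-\kappa$ on $[-T,0]$ with positive probability. By the ergodic theorem, the negative integers $a$ which satisfy \eqref{eq:gap} have a positive density. Hence $[-2r,-r]$ contains one of them for all large $r$.

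Proposition \ref{prop:map} now gives existence, uniqueness and continuity. By uniqueness the solution commutes with time shifts, which gives stationarity. By Proposition \ref{prop:input}, every subsequence has a further subsequence along which $\|\eta_N-(\xi-\beta)\|_F\to0$ a.s. Along it, $(X_N,U_N)\to(X,U)$ locally uniformly a.s. This proves the weak convergence.

By \eqref{eq:apriori}, $U_N(1)\le\|\eta_N^+\|_0/p$ is bounded in $L^2$. Therefore
\[
\sqrt N\,b_N=\frac N{\lambda_N}\,\ee U_N(1)\to\ee U(1)<\infty .
\]
If the limit were zero, then $U$ would vanish, and \eqref{eq:refl} would give $\xi(0)-\beta\le\kappa$ a.s. This is impossible because $z>0$.
\end{proof}

\vb

From now on $\kappa=0$. We say that a continuous stationary process $\eta$ with $\ee\|\eta\|_0<\infty$ has {\it loss rate} $b$ if there is a solution $(x,u)$ for $(\eta,0)$ such that $u$ has stationary increments and $\ee u(1)=b$. By \eqref{eq:apriori}, $b$ is finite.

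\begin{lem}
\label{lem:rate}
Let $\eta$ and $\eta'$ have loss rates $b$ and $b'$.
\begin{itemize}
\item[(i)] If they are jointly stationary, then $|b-b'|\le p^{-1}\ee\|\eta-\eta'\|_0$.
\item[(ii)] If $\eta'\de\eta+\chi$, where $\chi$ is a centered continuous Gaussian process independent of $\eta$, then $b\le b'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $y$ be the bounded solution of
\[
y(t)=\sup_{0<s\le t}(\eta+Py)^+(s)\ \text{ for }0<t\le n,\qquad y(t)=0\ \text{ for }t\le0,
\]
and put $\Psi_n(\eta):=y(n)$. As in Step 3 of the proof of Proposition \ref{prop:map}, $y$ is the limit of the iterates of a contraction, started at zero. Each iterate is pointwise convex in $\eta$, so $\Psi_n$ is convex. Lemma \ref{lem:gron} gives
\begin{equation}
\label{eq:lip}
|\Psi_n(\eta)-\Psi_n(\eta')|\le\frac1p\sum_{k=0}^{n-1}\|\eta-\eta'\|_k .
\end{equation}
By \eqref{eq:sup}, $u$ satisfies the same equation as $y$ for $t>0$, but it need not vanish for $t<0$. Another application of Lemma \ref{lem:gron} yields
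\[
|u(n)-\Psi_n(\eta)|\le\frac1p\sum_{k=0}^{n-1}\es\big[|u(k-S)|;S>k\big].
\]
The right-hand side has mean $(b/p)\sum_{k<n}\es(S-k)^+=o(n)$. Hence $b=\lim_n\ee\Psi_n(\eta)/n$, and likewise for $b'$. Part (i) now follows from \eqref{eq:lip}, and part (ii) from Jensen's inequality.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:bounds}}]
Let $\xi_1$ be the process $\xi$ for $c=1$. Apply Corollary \ref{cor:steady} to Poisson arrivals with $m_N=0$, and use the results of \cite{Sev57,Jag74} recalled in Section \ref{s.prel}. We find that $\xi_1-\beta$ has loss rate $h(\beta,1)$. By the central limit theorem for the Poisson law, the corresponding $X(0)$ is normal with mean $-\beta$ and variance $1$, conditioned on $(-\infty,0]$.

For $\kappa=0$, problem \eqref{eq:refl} is positively homogeneous. So, for $y>0$, the input $\sqrt y\,\xi_1-\beta$ has loss rate $\sqrt y\,h(\beta/\sqrt y,1)=h(\beta,y)$, and the variance $1$ above is replaced by $y$. By \eqref{eq:spec}, the spectral density of $\xi$ is $\zeta$ times that of $\xi_1$. If $\zeta$ is constant, then $\xi\de\sqrt z\,\xi_1$, which proves the second claim.

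If $\zeta\le z_2$, then $\sqrt{z_2}\,\xi_1\de\xi+\chi$, with $\chi$ a centered stationary Gaussian process independent of $\xi$. It has a continuous version, because $\ee(\chi(t)-\chi(0))^2\le2z_2|t|$. Lemma \ref{lem:rate}(ii) gives $b(\beta)\le h(\beta,z_2)$. The lower bound follows in the same way if $z_1>0$. If $z_1=0$, it follows from $b(\beta)\ge0$ and $b(\beta)+\beta=-\ee X(0)\ge0$.
\end{proof}

\vb

\begin{proof}[{\bf Proof of Theorem \ref{thm:HT}}]
We build from a Gaussian queue an exact solution for a perturbed input, and then show that the perturbation is small.

\vb

{\it Step 1: The Gaussian queue.}
Under {\bf D}, the function
\[
g(\theta):=c^2+\frac{1-|\hat F(\theta)|^2}{|1-\hat F(\theta)|^2}
\]
is continuous for $\theta\ne0$. It tends to $c^2+\Var S>0$ at zero and to $\tau:=1+c^2$ at infinity, so $g^*:=\sup g$ is finite. Let $Z$ be the centered Gaussian process with stationary increments, $Z(0)=0$ and variance
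\[
\sigma^2(t)=\int_\rr|1-e^{i\theta t}|^2\,\frac{g(\theta)}{2\pi\theta^2}\dd\theta\le g^*|t| .
\]
By \eqref{eq:spec} we may take $\xi=Z-PZ$. Dominated convergence shows that $\sigma^2(t)/t$ tends to $\tau$ as $t\downarrow0$, and to $c^2+\Var S$ as $t\toi$.

Let $Q:=Q_{-Z}^{(\gamma)}$. In Proposition \ref{prop:DKM} we have $H=1/2$, $\delta\le g^*/\gamma^2$ and $\gamma\sigma(\delta)=\sigma^2(\delta)/\delta\to\tau$. Hence the stationary process $V_\gamma:=\gamma Q-\tau/2$ satisfies
\begin{equation}
\label{eq:V}
V_\gamma(\delta\,\cdot)\dto\tau\big(Q_B^{(1)}(\cdot)-1/2\big),\quad\text{as }\gamma\toi,
\end{equation}
in $C[0,\infty)$. Adding a suitable independent centered Gaussian process to $-Z$ produces $\sqrt{g^*}B$. By Jensen's inequality, the moments of $\gamma Q(0)$ are at most those of an exponential variable with mean $g^*/2$. So every moment of $V_\gamma(0)$ is bounded in $\gamma$.

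\vb

{\it Step 2: Averaging.}
We claim that
\begin{equation}
\label{eq:avg}
\ee\|PV_\gamma\|_0\to0,\quad\text{as }\gamma\toi .
\end{equation}
Here $PV_\gamma=f*V_\gamma$. For any $f_1$, H\"older's inequality and the moment bounds give
\[
\ee\|f_1*V_\gamma\|_0\le C\sum_k\|f_1\|_{L^q[k,k+1]},
\]
uniformly in $\gamma$. Step functions with compact support are dense for the norm on the right. It is therefore enough to prove \eqref{eq:avg} with $f$ replaced by the indicator $f_1$ of a bounded interval.

For $t\in[0,1]$, the value $f_1*V_\gamma(t)$ is then an integral of $V_\gamma$ over a subinterval of a fixed bounded interval $I$. Cut $I$ into blocks of length $\ell\delta$. The subinterval consists of full blocks and at most two remainders. Each remainder contributes at most $\sqrt{\ell\delta}\,\|V_\gamma\|_{L^2(I)}$. By stationarity,
\[
\ee\|f_1*V_\gamma\|_0\le|I|\,\ee\Big|\frac1\ell\int_0^\ell V_\gamma(\delta s)\dd s\Big|+C\sqrt{\ell\delta}.
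\]
By \eqref{eq:V} and the moment bounds, the right-hand side converges as $\gamma\toi$ to
\[
|I|\,\tau\,\ee\Big|\frac1\ell\int_0^\ell Q_B^{(1)}(s)\dd s-\frac12\Big| .
\]
This tends to zero as $\ell\toi$ by the ergodic theorem, and \eqref{eq:avg} follows.

\vb

{\it Step 3: Comparison.}
The process
\[
u(t):=Z(t)+\gamma t+Q(t)-Q(0)=\sup_{s\le t}(Z(s)+\gamma s)-Q(0)
\]
is nondecreasing and increases only when $Q=0$. It has stationary increments and $\ee u(1)=\gamma$. Since $u-Pu=\xi+\gamma+Q-PQ$, the pair $(-Q,u)$ is a solution for $(\eta',0)$, where $\eta':=\xi+\gamma-PQ$. Thus $\eta'$ has loss rate $\gamma$.

For $\beta<0$, let $\gamma>0$ be the root of $\gamma=|\beta|+\tau/(2\gamma)$. Then $(\xi-\beta)-\eta'=PV_\gamma/\gamma$. Lemma \ref{lem:rate}(i) and \eqref{eq:avg} give
\[
b(\beta)=\gamma+o(1/\gamma)=|\beta|+\frac{\tau+o(1)}{2|\beta|},\quad\text{as }\beta\to-\infty,
\]
which is the assertion.
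\end{proof}

\vb

\begin{proof}[{\bf Proof of Theorem \ref{thm:LT}}]
The second integral in \eqref{eq:cov} equals $\es\min\{S',(S-|t|)^+\}$. Its right derivative at zero is $-\ps(S\le S')$. Hence $R(t)=z-z_0|t|+o(|t|)$ as $t\to0$. We have $z_0>0$, because $z_0=0$ would require $c=0$ and $S=1$ a.s. Also $R(t)<z$ for $t\ne0$, since $\xi$ has a spectral density. Apply Proposition \ref{prop:Pick} to $\xi/\sqrt z$ and integrate over the level. For every $T>0$,
\[
E_T(\beta):=\ee\sup_{t\in[0,T]}(\xi(t)-\beta)^+\sim T\,\frac{z_0}z\,\sqrt z\,\phi(\beta/\sqrt z)\sim T\,\frac{z_0}z\,h(\beta,z),
\]
as $\beta\toi$. On $[0,T]$ we have $(\xi-\beta)^+\le U-PU\le U(T)-PU(0)$, and the last variable has mean $(T+1)b(\beta)$. Combining this with \eqref{eq:apriori}, we obtain for $\epsilon\in(0,1]$,
\[
\frac{E_T(\beta)}{T+1}\le b(\beta)\le\frac{E_\epsilon(\beta)}{\epsilon\,\ps(S\ge\epsilon)} .
\]
It remains to divide by $h(\beta,z)$, let $\beta\toi$, and then let $T\toi$ and $\epsilon\to0$.
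\end{proof}

\end{document}
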